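\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Asymptotics of stationary Navier--Stokes flows\\ in the half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Miura and Tsai showed that in $\R^n_+$, $n\ge3$, every small localized force drives a stationary flow of size $|x|^{1-n}$, and they left the case $n=2$ open. We prove that in the half plane a small solution of size $|x|^{-1}$ exists if and only if the force lies on an analytic hypersurface, and that it then decays faster. Off this hypersurface we find the profile of every Leray solution up to an exponentially large distance, where the solution ceases to be small. We also treat positive flux and forces of arbitrary size. In the Appendix we construct a flow with a rapidly decreasing force whose far field is a pair of wall jets of size $|x|^{-1/2}$.
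\end{abstract}

\section{Introduction}

We study the stationary Navier--Stokes equations in the half plane $\Om=\{x\in\R^2:x_2>0\}$,
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
-\Delta u+(u\cdot\nb)u+\nb p=f+\nb\cdot F,\qquad \operatorname{div}u=0&\text{in }\Om,\\
u=0&\text{on }\pd\Om.
\end{cases}
\end{equation}
Here $(\nb\cdot F)_j=\pd_lF_{lj}$, with summation over repeated indices. We write
\[
x=r(\cos\theta,\sin\theta),\qquad e_r=x/r,\qquad x^*=(x_1,-x_2),\qquad \bka x=1+|x|,
\]
and $X_\alpha$ is the space with norm $\|\bka x^\alpha g\|_{L^\infty}$. Disks, annuli and integrals are always restricted to $\Om$.

Our aim is to decide which localized forces drive a small flow of size $|x|^{-1}$, and to describe what the other forces do.

\subsection{Background and motivation}

Consider first the same problem in $\R^n_+$, $n\ge3$, with $f\in X_a$ and $F\in X_{a-1}$ of small size $\e$ and $a>n+1$. Kang, Miura and Tsai \cite[Theorem 3.6]{KMT} constructed a solution with $|u|\le C\e\bka x^{1-n}$ and
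\begin{equation}\label{KMT}
u=\sum_{j<n}b_j\vec K_j+o(|x|^{1-n}),\qquad b_j=\int(u_nu_j+y_nf_j-F_{nj})\,dy,
\end{equation}
where the $\vec K_j$ are the columns of the Poisson kernel of the Stokes system. They also showed that all small values of $(b_1,\dots,b_{n-1})$ occur. For $n=2$ they proved the linear estimates and left open whether such solutions exist. In this dimension
\begin{equation}\label{K}
\vec K_1=\frac{\sin2\theta}{\pi r}\,e_r,\qquad \vec K_2=\frac{2\sin^2\theta}{\pi r}\,e_r.
\end{equation}
These fields are invariant under the Navier--Stokes scaling, and the integral in \eqref{KMT} is borderline divergent.

The known existence results with decay $|x|^{-1}$ in two dimensions need an extra hypothesis. Galdi, Padula and Solonnikov \cite{GPS} and Nazarov \cite{Na} treated aperture domains under mirror symmetry. Nazarov, Sequeira and Videman \cite{NSV} studied a half plane joined to a channel. They obtained solutions for small flux $\Phi<0$ (flow coming in from infinity), and under a constraint relating the flux to the data.

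The closest work is that of Guillod and Wittwer \cite{GW}. For boundary data near a Jeffery--Hamel flow with small flux, they constructed a solution in the half plane by adjusting one parameter in the data. Thus one nonlinear compatibility condition is \emph{sufficient}. For $\Phi>0$ they gave numerical evidence that the Jeffery--Hamel asymptotics fail in general. Finite energy solutions and weak--strong uniqueness are studied in \cite{GW} and by Calderon, Le and Phan \cite{CLP}. In the whole plane, Fujii \cite{Fu} proved ill-posedness in critical Besov spaces. To our knowledge, it has not been shown that a compatibility condition is necessary in the half plane, and the solutions that violate it have not been described.

Our starting point is a formal computation. Cut off the integral in \eqref{KMT} at $|y|=r$ and call the result $b(r)$. Then $rb'=r^2\int_0^\pi u_1u_2\,d\theta$. Insert $u\approx b\vec K_1+b^2Z$, where $Z$ is the Stokes flow driven by $-(\vec K_1\cdot\nb)\vec K_1$. The quadratic term vanishes by parity, but the cubic term does not:
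\begin{equation}\label{formal}
r\,b'(r)\approx\frac{b(r)^3}{96\pi^2}.
\end{equation}
The coefficient is positive, so a nonzero amplitude cannot stay small. Formal weakly nonlinear expansions of this kind for flows in wedges go back to Banks, Drazin and Zaturska \cite{BDZ}. We shall prove \eqref{formal} without any pointwise assumption on the solution.

\subsection{Main results}

Throughout, we fix
\[
a>3,\qquad \si=\min(a-3,\tfrac12).
\]
A force $f\in X_a$ is the divergence of the tensor in $X_{a-1}$ with entries $\tilde F_{1j}=0$ and $\tilde F_{2j}=-\int_{x_2}^\infty f_j\,dx_2$. We therefore take $f=0$ in Sections \ref{sec2}--\ref{sec4}. A \emph{Leray solution} is a weak solution with finite Dirichlet integral that satisfies the energy inequality. One exists for every $F\in L^2$ \cite{CLP}.

Section \ref{sec2} contains the linear estimates. In Section \ref{sec3} we define an analytic function of small $F\in X_{a-1}$,
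\[
\beta(F)=-\int F_{21}\,dy+O(\e^2),\qquad \e=\|F\|_{X_{a-1}}.
\]
The main result, Theorem \ref{main}, says that for a constant $\de_*>0$ depending only on $a$,
\begin{equation}\label{iff}
\text{\eqref{NS} has a solution with }|u|\le\de_*\bka x^{-1}\quad\Longleftrightarrow\quad\beta(F)=0.
\end{equation}
If $\beta=0$, the Leray solution is unique and decays faster than $|x|^{-1}$. For $a>4$ its leading term is a combination of $\pd_1\vec K_1$ and $\pd_1\vec K_2$. If $\beta\ne0$, \emph{every} Leray solution satisfies
\begin{equation}\label{law}
u(x)\approx\sgn\beta\,\frac{4\sqrt3\,\sin2\theta}{\sqrt{\log(R/r)}}\,\frac{e_r}{r}\quad(1\ll r\ll R),\qquad
\log R=\frac{48\pi^2}{\beta^2}\,(1+O(\e)),
\end{equation}
and $|x||u|$ reaches the level $\de_*$ on $|x|=R$. For example, the force $f=(\e\phi,0)$, with $0\le\phi\in C_c^\infty(\Om)$ and $\phi\ne0$, has no solution with $|u|\le\de_*\bka x^{-1}$, however small $\e>0$ is.

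Theorem \ref{flux} extends \eqref{iff} to boundary data with flux $\Phi\ge0$. For such fluxes, a condition of the type found in \cite{GW} is therefore necessary in the class of small solutions.

In Section \ref{sec4} we drop the smallness of the force. Any solution for which $\limsup|x||u|$ is below a fixed threshold decays faster than $|x|^{-1}$, and for a generic force no such solution exists (Theorem \ref{large}). In particular, the expansion \eqref{KMT} never holds for $n=2$ with a small $b_1\ne0$.

In the Appendix we show that Leray solutions can decay much more slowly than $|x|^{-1}$. For a suitable rapidly decreasing force, the far field is a pair of Glauert wall jets \cite{Gl}, of size $|x|^{-1/2}$.

We do not determine the flow in \eqref{law} beyond the radius $R$. We expect a wall jet there, but we do not exclude a bound $C/|x|$ with a large constant, and the force in the Appendix is not claimed to be small or compactly supported. We also do not know whether the energy inequality is automatic for solutions with finite Dirichlet integral. For zero force this is a Liouville problem, and the recent theorem of Sun and Zhang \cite{SZ} requires a nonzero wall velocity. The equivalence \eqref{iff} does not assume the energy inequality.

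\section{The Stokes system in the half plane}\label{sec2}

We use the conventions $(\nb\varphi)_{lj}=\pd_l\varphi_j$, $(v\otimes w)_{lj}=v_lw_j$ and $\nb^\perp=(\pd_2,-\pd_1)$. The weight
\[
\Theta(x)=\sin\theta\,\log(e/\sin\theta)\le1
\]
will record the vanishing of error terms at the wall.

\subsection{Green tensor}

With $z=x-y^*$, the Green tensor is \cite[Theorem 2.2]{KMT}
\[
G_{ij}(x,y)=\frac{\de_{ij}}{4\pi}\Big(\log\frac{|z|}{|x-y|}-\frac{2x_2y_2}{|z|^2}\Big)
+\frac{(x-y)_i(x-y)_j}{4\pi}\Big(\frac1{|x-y|^2}-\frac1{|z|^2}\Big)+\frac{x_2y_2z_iz_j^*}{\pi|z|^4}.
\]
It satisfies $G_{ij}(x,y)=G_{ji}(y,x)$ and, by \cite[Theorem 2.5]{KMT},
\begin{equation}\label{G}
|\nb_y^kG|\le\frac{C_kx_2}{|x-y|^k\,|x-y^*|}\quad(k\ge1),\qquad |\nb_x\nb_yG|\le\frac C{|x-y|^2}.
\end{equation}
Expanding the formula at $y=0$, we find for the columns $\vec G_j$
\begin{equation}\label{Taylor}
\vec G_1=y_2\vec K_1-y_1y_2\,\pd_1\vec K_1+\tfrac12y_2^2\,\pd_1\vec K_2+O(|y|^3),\qquad
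\vec G_2=\tfrac12y_2^2\,\pd_1\vec K_1+O(|y|^3).
\end{equation}
For a tensor field $H$, put $\ell(H)=-\int H_{21}\,dy$, $b_H(r)=-\int_{|y|<r}H_{21}\,dy$, and
\begin{align*}
\cS H(x)&=-\int\pd_{y_l}\vec G_j(x,y)\,H_{lj}(y)\,dy,\\
\cT H(x)&=-\int\big[\pd_{y_l}\vec G_j(x,y)-1_{|y|<|x|}\,\pd_{y_l}\vec G_j(x,0)\big]H_{lj}(y)\,dy.
\end{align*}
By \eqref{Taylor},
\begin{equation}\label{split}
\cS H=b_H(r)\vec K_1+\cT H.
\end{equation}

\begin{lemma}\label{kernel}
Let $r=|x|$, $D_r=\{r/2<|y|<2r\}$ and
\[
I(r)=\frac1r\int_{|y|<r/2}|y||H|\,dy+r^2\int_{|y|>2r}\frac{|H|}{|y|^2}\,dy.
\]
Then
\begin{align}
r|\cT H(x)|&\le C\big(I(r)+r^{4/3}\|H\|_{L^3(D_r)}\big),\label{T1}\\
r|\cT H(x)|&\le C\Theta(x)\big(I(r)+r^2\|H\|_{L^\infty(D_r)}\big),\label{T2}\\
|\cS H(x)|&\le C\|H\|_{L^3(|y|<4)}+C\int_{|y|>4}|H||y|^{-2}\,dy\qquad(r\le2).\label{T3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{G}, the kernel of $\cT$ is bounded by $Cx_2|y|r^{-3}$ for $|y|<r/2$, and by $Cx_2|y|^{-2}$ for $|y|>2r$. On $D_r$ it is bounded by $Cx_2|x-y|^{-1}(|x-y|+x_2)^{-1}$. This last function has $L^{3/2}(D_r)$ norm at most $Cr^{1/3}$ and $L^1(D_r)$ norm at most $Cr\Theta(x)$. This proves \eqref{T1} and \eqref{T2}, and \eqref{T3} follows from the same bounds.
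\end{proof}

\begin{lemma}\label{decay}
Let $0<\tau<1$ and $r\ge1$. Then
\[
|\cS H-\ell(H)\vec K_1|\le C_\tau\|H\|_{X_{2+\tau}}\Theta\,r^{-1-\tau},
\]
\[
|\cS H-\ell(H)\vec K_1-d_1\pd_1\vec K_1-d_2\pd_1\vec K_2|\le C_\tau\|H\|_{X_{3+\tau}}\Theta\,r^{-2-\tau},
\]
where
\begin{equation}\label{d}
d_1=\int\big(y_1H_{21}+y_2(H_{11}-H_{22})\big)\,dy,\qquad d_2=-\int y_2H_{21}\,dy.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{split} and \eqref{T2}. For the second, on $|y|<r/2$ we subtract from $\nb_yG$ its Taylor polynomial of degree one, which is given by \eqref{Taylor}. The remainder is at most $Cx_2|y|^2r^{-4}$. The region $|y|>r/2$ is estimated as in Lemma \ref{kernel}, and the tails of the three moments contribute $O(x_2r^{-3-\tau})$.
\end{proof}

\subsection{Weak solutions}

Let $V_{loc}$ be the space of divergence-free fields in $W^{1,2}_{loc}(\overline\Om)$ with zero trace, and let $V=\{w\in V_{loc}:\nb w\in L^2\}$. We say that $w\in V_{loc}$ \emph{solves the Stokes system with tensor $H$} if
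\begin{equation}\label{weak}
\int\nb w:\nb\varphi=-\int H:\nb\varphi
\end{equation}
for all divergence-free $\varphi\in C_c^\infty(\Om)$. If $H\in L^2_{loc}(\overline\Om)$, this extends to all $\varphi\in V$ with bounded support. A \emph{weak solution} of \eqref{NS} is a solution $u\in V_{loc}$ with tensor $F-u\otimes u$. It is a Leray solution if $u\in V$ and $\|\nb u\|_2^2\le-\int F:\nb u$.

The Poincar\'e inequality on half circles and the Sobolev inequality give
\begin{equation}\label{P}
\int_{r_1<|x|<r_2}\frac{|w|^2}{|x|^2}\le\int_{r_1<|x|<r_2}|\nb w|^2,\qquad
\|w\|_{L^q(r<|x|<2r)}\le C_qr^{2/q}\|\nb w\|_{L^2(r<|x|<2r)}
\end{equation}
for $w\in V_{loc}$ and $q<\infty$.

We truncate through the stream function. Write $w=\nb^\perp\psi$ with $\psi=0$ on $\pd\Om$. Let $\zeta=\chi(|x|/\rho)^4$, where $\chi$ is smooth and monotone, and passes within $[\frac12,1]$ from $1$ to $0$ (an \emph{inner} cut-off) or from $0$ to $1$ (an \emph{outer} cut-off). Put $w_\zeta=\nb^\perp(\zeta\psi)$ and $A_\rho=\{\rho/2<|x|<\rho\}$. If $|w|\le M/\rho$ on $A_\rho$, then $|\psi|\le\pi M$ there, and hence
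\begin{equation}\label{cut}
|w_\zeta-\zeta w|\le CM\rho^{-1}1_{A_\rho},\qquad |\nb w_\zeta-\zeta\nb w|\le CM\rho^{-2}\zeta^{1/2}1_{A_\rho}.
\end{equation}
For $w\in V$ and inner cut-offs, $w_\zeta\to w$ in $V$ as $\rho\to\infty$, by the Poincar\'e inequality on half circles applied to $w$ and $\psi$.

\begin{lemma}\label{rep}
Let $w\in V_{loc}$ solve the Stokes system with tensor $H$.

(i) If $w\in V$, $H\in L^3_{loc}(\overline\Om)$ and $\int|H|\bka y^{-2}<\infty$, then $w=\cS H$, and $w$ is continuous on $\overline\Om$.

(ii) If $w\in X_1$ and $H\in L^2$, then $w\in V$ and $\|\nb w\|_2^2=-\int H:\nb w$. Moreover, $\int(v\otimes w):\nb w=0$ for every divergence-free $v\in X_1$.
\end{lemma}

\begin{proof}
(i) For $g\in C_c^\infty(\Om)$, the field $\varphi_j(y)=\int G_{ij}(x,y)g_i(x)\,dx$ is the Stokes flow with force $g$. By \eqref{G}, $|\nb\varphi|\le C\bka y^{-2}$, and so $\varphi\in X_1$. For inner cut-offs, \eqref{cut} shows that $|\nb\varphi_\zeta|\le C\bka y^{-2}$ uniformly in $\rho\ge1$. Testing \eqref{weak} with $\varphi_\zeta$ and letting $\rho\to\infty$, we get
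\[
\int g\cdot w=\int\nb\varphi:\nb w=-\int H:\nb\varphi=\int g\cdot\cS H.
\]
Continuity follows from \eqref{G}.

(ii) Test with $w_\zeta$. By \eqref{cut}, $\|\zeta^{1/2}\nb w\|_2$ stays bounded as $\rho\to\infty$. Thus $w\in V$ and we can pass to the limit. The last claim holds because $\int|v||w|^2|\nb\zeta|=O(\rho^{-2})$.
\end{proof}

By (i) and the Riesz representation theorem, for $H\in L^2\cap L^\infty$ the field $\cS H$ is the unique solution in $V$. By (ii), every weak solution of \eqref{NS} in $X_1$ is a Leray solution.

\subsection{The quadratic corrector}

Define
\[
Z=-\cT[\vec K_1\otimes\vec K_1],\qquad \cQ(v,w)=r^2\int_0^\pi(v_1w_2+v_2w_1)\,d\theta.
\]
The field $Z$ is homogeneous of degree $-1$, and $|Z|\le C\Theta/r$ by \eqref{T2}.

\begin{lemma}\label{Z}
We have $\cQ(\vec K_1,\vec K_1)=0$, $\cQ(\vec K_1,\vec K_2)=\dfrac1{2\pi}$ and $\cQ(\vec K_1,Z)=c_0:=\dfrac1{96\pi^2}$.
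\end{lemma}

\begin{proof}
For radial fields $v=g(\theta)e_r/r$ and $w=h(\theta)e_r/r$ we have $\cQ(v,w)=\int_0^\pi gh\sin2\theta\,d\theta$. With \eqref{K} this gives the first two identities.

Let $Z_\rho=-\cS[1_{|y|>\rho}\vec K_1\otimes\vec K_1]\in V$. By the first identity, the term $b_H$ in \eqref{split} vanishes for this tensor. Hence $|Z_\rho-Z|\le C\rho r^{-2}$ for $r>2\rho$. It follows that $Z$ is divergence free, vanishes on the wall, has zero flux through half circles, and solves the Stokes system in $\Om$ with force $-(\vec K_1\cdot\nb)\vec K_1$.

By homogeneity, $Z=z(\theta)e_r/r$ with $z(0)=z(\pi)=\int_0^\pi z=0$. The vorticity equation reads $z'''+4z'=-(k^2)'$, where $k=\pi^{-1}\sin2\theta$. Therefore
\[
z=\frac{\cos2\theta-\cos4\theta}{24\pi^2}+c\sin2\theta
\]
for some constant $c$, and
\[
\cQ(\vec K_1,Z)=\frac1\pi\int_0^\pi z\sin^22\theta\,d\theta=\frac1\pi\cdot\frac1{24\pi^2}\cdot\frac\pi4.\qedhere
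\]
\end{proof}

\section{Asymptotics of flows with small forces}\label{sec3}

Fix a tensor $E\in C_c^\infty(\{|x|<1\})$ with $\ell(E)=1$, and put
\[
\cS_0H=\cS[H-\ell(H)E].
\]
By Lemma \ref{decay} and \eqref{T3}, $\cS_0$ is bounded from $X_{2+\si}$ to $X_{1+\si}$, and its values are continuous fields in $V$. We first correct the force by a multiple of $E$ so that a fast decaying solution exists. This device is the one used in \cite{GW} for boundary data.

\begin{lemma}\label{fast}
If $\e=\|F\|_{X_{a-1}}$ is small, the equation $U=\cS_0[F-U\otimes U]$ has a unique small solution in $X_{1+\si}$, and $\|U\|_{X_{1+\si}}\le C\e$. The function
\begin{equation}\label{beta}
\beta(F)=\ell(F-U\otimes U)=\int(U_1U_2-F_{21})\,dy
\end{equation}
is real analytic, with $\beta(F)=\ell(F)+O(\e^2)$ and $D\beta(F)E=1+O(\e)$. The field $U$ is a Leray solution of \eqref{NS} with $F$ replaced by $F-\beta(F)E$.
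\end{lemma}

\begin{proof}
We have $X_{a-1}\subset X_{2+\si}$, and the product is bounded from $X_{1+\si}\times X_{1+\si}$ to $X_{2+\si}$. The analytic implicit function theorem gives $U$ and the bounds. The last claim follows from Lemma \ref{rep}.
\end{proof}

Thus $\{\beta=0\}$ is an analytic hypersurface near $F=0$.

We now study the difference $w$ between an arbitrary solution and $U$. To cover boundary data as well, we allow $U$ to carry a flux. Suppose that $0\le\Phi\le\e$ and $|\beta|\le\e$, and that $U$ is continuous and divergence free on $\overline\Om$ with
\begin{equation}\label{U}
|U|\le\e\bka x^{-1},\qquad |U-\Phi\vec K_2|\le\e(\Phi+r^{-\si})\,r^{-1}\quad(r\ge1).
\end{equation}
Suppose that $w\in V$ solves the Stokes system with tensor
\begin{equation}\label{H}
H=\beta E-w\otimes w-U\otimes w-w\otimes U,
\end{equation}
and satisfies the energy inequality
\begin{equation}\label{EI}
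\|\nb w\|_2^2\le\int(w\otimes U-\beta E):\nb w.
\end{equation}

\begin{proposition}[Growth of the amplitude]\label{amp}
There are $\de,\e_1>0$, depending only on $\si$, such that the following holds under the above assumptions if $\e\le\e_1$. If $\beta=0$, then $w=0$. If $\beta\ne0$, there is a finite $R$ with $\max_{|x|=R}|x||w|\ge\de/4$. If in addition $\Phi=0$, then
\begin{equation}\label{R}
\log R=48\pi^2\beta^{-2}(1+O(\e)),
\end{equation}
and for $2\le r\le R/2$,
\begin{equation}\label{wlaw}
w=\sgn\beta\,\frac{4\sqrt3\,\sin2\theta}{\sqrt{\log(R/r)}}\,\frac{e_r}r
+O\Big(\frac{\Theta}{r}\Big(\frac1{\log(R/r)}+\frac\e{r^{\si/2}}\Big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We choose first $\de$ small and then $\e_1\ll\de$. Until Step 5, constants depend only on $\si$.

By \eqref{EI} and \eqref{P}, $\|\nb w\|_2\le C|\beta|$. This settles the case $\beta=0$, so assume $\beta\ne0$. By \eqref{P} and Lemma \ref{rep}(i), $w=\cS H$ and $w$ is continuous. For $r\ge1$ put
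\[
b(r)=b_H(r),\qquad v=\cT H=w-b(r)\vec K_1,\qquad B(r)=\max_{[1,r]}|b|,\qquad M(r)=\max_{|x|\le r}\bka x|w|.
\]
Write $\dot b=rb'(r)$. Then $\dot b=\frac12\cQ(w,w)+\cQ(U,w)$. Since $\cQ(\vec K_1,\vec K_1)=0$, this becomes
\begin{equation}\label{bdot}
\dot b=b\,\cQ(\vec K_1,v)+\tfrac12\cQ(v,v)+b\,\cQ(U,\vec K_1)+\cQ(U,v).
\end{equation}
By \eqref{T3} and the bound on $\nb w$,
\begin{equation}\label{init}
M(2)\le C|\beta|,\qquad b(r)=\beta(1+O(\e))\quad(1\le r\le2).
\end{equation}
Define $R=\sup\{r:B(r)<\de\}\in(2,\infty]$. If $R=\infty$, we read $r/R$ as $0$. Finally let $m(r)=\Phi+\e r^{-\si}$, so that $|U|\le Cm(r)/r$ for all $r>0$.

\medskip\noindent\emph{Step 1. The exterior energy.} We claim that
\begin{equation}\label{tail}
\|\nb w\|_{L^2(|x|>\rho)}\le CM(\rho)/\rho\qquad\text{if }\rho\ge2\text{ and }M(\rho)\le1.
\end{equation}
Let $\zeta$ be an outer cut-off at scale $\rho$. Put $w'=w_\zeta$, $w''=w-w'$, $u=U+w$, $M=M(\rho)$ and $Y=\|\zeta^{1/2}\nb w\|_2$. The field $w''$ has bounded support, so we may test the equation with it and subtract the result from \eqref{EI}. Since $w'=0$ on the support of $E$, we obtain
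\[
\int\nb w:\nb w'\le\int(w\otimes U):\nb w'-\int(u\otimes w):\nb w''
=\int(w\otimes U+u\otimes w''):\nb w'.
\]
In the last equality we used $\int(u\otimes w''):\nb w''=0$ and integrated by parts.

By \eqref{cut}, the left side is at least $Y^2-CYM/\rho$, and $\|\nb w'\|_2\le Y+CM/\rho$. On the support of $\nb w'$, the tensor $u\otimes w''$ vanishes outside $A_\rho$ and is bounded by $CM\rho^{-2}$. By \eqref{P},
\[
\|w\otimes U\|_{L^2(|x|>\rho/2)}\le\e(Y+CM/\rho).
\]
Altogether $Y^2\le\e Y^2+CYM/\rho+CM^2/\rho^2$, which proves \eqref{tail}.

\medskip\noindent\emph{Step 2. First order bounds.} Let $r\ge2$ and suppose $M=M(r)\le1$. By the definition of $M$, \eqref{tail} and \eqref{P},
\[
\|w\|_{L^3(D_r)}\le CMr^{-1/3},\qquad \|w\|_{L^6(D_r)}\le CMr^{-2/3},\qquad \int_{|y|>r}\frac{|w|^2}{|y|^2}\le\frac{CM^2}{r^2}.
\]
Inserting these bounds in \eqref{T1} gives
\begin{equation}\label{v0}
r|v|\le C\big(M^2+m(r)M+|\beta|/r\big).
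\end{equation}
Together with \eqref{init}, this shows that $M\le C(B+M^2+\e M)$ as long as $M\le1$. By continuity,
\begin{equation}\label{MB}
M(r)\le CB(r)\qquad(1\le r\le R).
\end{equation}
For $1\le r\le2$, \eqref{v0} holds by \eqref{init}. Now \eqref{bdot} gives $|\dot b|\le CB(B^2+m)$ on $[1,R]$. Put $\kappa=\si/20$ and integrate the resulting inequality for $\log B$. For small $\de$ and $\e_1$ we get
\begin{equation}\label{slow}
B(t)\le2\lambda^\kappa B(r),\qquad\lambda:=\max(t/r,\,r/t),\qquad t,r\in[1,R].
\end{equation}
In particular, $B(r)\le C|\beta|r^\kappa$. Set $q(r)=\Phi B(r)+|\beta|r^{-\si/2}$. Then $mB\le Cq$, $q\le CB$ and $q(t)\le2\lambda^{1/4}q(r)$. We conclude that
\begin{equation}\label{v1}
r|v|\le C(B^2+q),\qquad |\dot b|\le C(B^3+q)\qquad(1\le r\le R).
\end{equation}

\medskip\noindent\emph{Step 3. The amplitude equation.} Fix $r\in[2,R/2]$, and abbreviate $B=B(r)$ and $q=q(r)$. Put $\tilde H=H+b(r)^2\vec K_1\otimes\vec K_1$, so that $v-b(r)^2Z=\cT\tilde H$. We estimate $\tilde H$ in three regions.

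For $t=|y|\in[1,R]$, \eqref{slow} and \eqref{v1} give $|b(t)-b(r)|\le C\lambda^{1/4}(B^3+q)$. Hence
\[
t\,|w(y)-b(r)\vec K_1(y)|\le C\lambda^{1/4}(B^2+q),\qquad t^2|\tilde H(y)|\le C\lambda^{1/2}(B^3+q).
\]
Near the origin, \eqref{init} and $B\le C|\beta|r^\kappa$ give
\[
\frac1r\int_{|y|<1}|y||\tilde H|\le\frac{C(|\beta|+B^2)}r\le Cq.
\]
If $R<\infty$, then \eqref{tail} with $\rho=R$, \eqref{P}, \eqref{MB} and \eqref{slow} give
\[
r^2\int_{|y|>R}\frac{|\tilde H|}{|y|^2}\le C\frac{r^2}{R^2}\big(B(R)^2+q(R)\big)\le C\Big(B^2\frac rR+q\Big).
\]
The factor $\lambda^{1/2}$ is integrable against both weights in $I(r)$. Therefore \eqref{T2} yields
\begin{equation}\label{v2}
r|v-b^2Z|\le C\Theta\,\big(B^3+q+B^2r/R\big)\qquad(2\le r\le R/2).
\end{equation}

By \eqref{v1}, \eqref{v2}, \eqref{U} and Lemma \ref{Z}, the terms in \eqref{bdot} are
\begin{align*}
b\,\cQ(\vec K_1,v)&=c_0b^3+O(B^4+Bq+B^3r/R),&\cQ(v,v)&=O(B^4+Bq),\\
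b\,\cQ(U,\vec K_1)&=\tfrac{\Phi}{2\pi}b+O(\e\Phi B+\e Br^{-\si}),&\cQ(U,v)&=O\big(m(B^2+q)\big).
\end{align*}
For $r\le2$ and for $r\ge R/2$, we replace the first of these by the bound $O(B^3+Bq)$ from \eqref{v1}. In those ranges $B^3\le C\e B$ and $B^3\le2B^3r/R$, respectively. Thus on all of $[1,R]$,
\begin{equation}\label{ODE}
\dot b=\frac\Phi{2\pi}\,b+c_0b^3+O\big(B^4+\de\Phi B+\e Br^{-\si/2}+B^3r/R\big).
\end{equation}

\medskip\noindent\emph{Step 4. $R$ is finite.} Relation \eqref{ODE} is unchanged when $b$ is replaced by $-b$, so we may assume $b(1)>0$. We claim that $b>B/2$ on $[1,R]$.

Otherwise, let $r_2$ be the first point where $b=B/2$, and choose $r_1<r_2$ with $b(r_1)=B(r_2)$. On $[r_1,r_2]$ the function $B$ is constant and $b\ge B/2$. Since $\Phi\ge0$ and $\de$ is small, the two main terms in \eqref{ODE} dominate the first two error terms there. Integrating against $dr/r$ gives $B/2\le C(\e+\de^2)B$, a contradiction.

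Hence $B<2b$, and $b(t)\ge b(r)/2$ for $t\ge r$. Dividing \eqref{ODE} by $b^3$, we find
\[
r\frac d{dr}\,b^{-2}\le-c_0+C\big(\e\beta^{-2}r^{-\si/2}+r/R\big).
\]
The last two terms are integrable against $dr/r$ on $[1,R]$. Since $b^{-2}>0$, it follows that $R<\infty$. At the point with $r=R$ and $\theta=\pi/4$, \eqref{v1} gives
\[
R|w|\ge\de/\pi-C(\de^2+\e)\ge\de/4.
\]

\medskip\noindent\emph{Step 5. The case $\Phi=0$.} We have $|b(R)|=\de$. Dividing \eqref{ODE} by $b^3$ and integrating over $[r,R]$, we get
\[
b(r)^{-2}=\de^{-2}+2c_0\log\frac Rr+O\Big(\int_r^R|b|\,\frac{dt}t+\e\,b(r)^{-2}r^{-\si/2}+1\Big).
\]
Since $|b|\le\de$, this shows that $b(r)^{-2}$ is comparable to $\de^{-2}+\log(R/r)$. We now fix $\de$ and allow constants to depend on it. Put $L=1+\log(R/r)$. Then $b^{-2}$ is comparable to $L$, so the integral is $O(L^{1/2})$, and
\[
b(r)^{-2}=2c_0L\,\big(1+O(L^{-1/2}+\e r^{-\si/2})\big).
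\]
Taking $r=1$ and using \eqref{init}, we obtain \eqref{R}. For general $r$,
\[
|b(r)|=(2c_0L)^{-1/2}+O(L^{-1}+\e r^{-\si/2}),\qquad (2c_0)^{-1/2}=4\sqrt3\,\pi.
\]
The sign of $b$ is that of $\beta$, by Step 4. Finally, \eqref{v2} gives $r|v|\le C\Theta(L^{-1}+\e r^{-\si/2})$ for $2\le r\le R/2$. This proves \eqref{wlaw}.
\end{proof}

We can now state the two-dimensional counterpart of \cite[Theorem 3.6]{KMT}.

\begin{theorem}[Existence and asymptotics in the half plane]\label{main}
Let $a>3$. There are $\e_0,\de_*>0$, depending only on $a$, such that the following holds if $\e=\|F\|_{X_{a-1}}<\e_0$. Let $U$ and $\beta=\beta(F)$ be as in Lemma \ref{fast}.
\begin{itemize}
\item[(i)] If $\beta=0$, then $U$ is the only Leray solution of \eqref{NS}. For $0<\tau<1$ and $r\ge1$,
\begin{align}
|U|&\le C_\tau\e\,\Theta\,r^{-1-\tau}&&\text{if }\tau\le a-3,\label{i1}\\
|U-d_1\pd_1\vec K_1-d_2\pd_1\vec K_2|&\le C_\tau\e\,\Theta\,r^{-2-\tau}&&\text{if }\tau\le a-4,\label{i2}
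\end{align}
where $d_1,d_2$ are given by \eqref{d} with $H=F-U\otimes U$.
\item[(ii)] If $\beta\ne0$, then for every Leray solution $u$ there is a radius $R$ such that
\[
\log R=\frac{48\pi^2}{\beta^2}(1+O(\e)),\qquad \max_{|x|=R}|x||u(x)|\ge\de_*,
\]
and, for $2\le r\le R/2$,
\[
u=\sgn\beta\,\frac{4\sqrt3\,\sin2\theta}{\sqrt{\log(R/r)}}\,\frac{e_r}r
+O\Big(\frac{\Theta}{r}\Big(\frac1{\log(R/r)}+\frac\e{r^{\si/2}}\Big)\Big).
\]
The implied constants depend only on $a$.
\item[(iii)] Problem \eqref{NS} has a weak solution with $|u|\le\de_*\bka x^{-1}$ if and only if $\beta=0$. In that case $u=U$.
\end{itemize}
\end{theorem}

\noindent\emph{Remark.} By (iii), the hypersurface $\{\beta=0\}$ does not depend on $E$. It contains the forces that are symmetric about the $x_2$-axis. Indeed, $\ell$ vanishes on symmetric tensors, so the fixed point of Lemma \ref{fast} can be found among symmetric fields.

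\begin{proof}
Let $u$ be a Leray solution and $w=u-U$. Then $w$ solves the Stokes system with tensor \eqref{H}. We check \eqref{EI}.

By \eqref{P}, $\int|u||\nb u|\bka x^{-1}<\infty$, and by \eqref{cut} the inner truncations $U_\zeta$ are bounded in $X_1$. We may therefore test the equation of $u$ with $U_\zeta$ and let $\rho\to\infty$. We may test the equation of $U$ with $w$, because its tensor lies in $L^2$. This gives
\[
\int\nb u:\nb U=-\int F:\nb U-\int(u\otimes U):\nb u,\qquad
\int\nb U:\nb w=\int(U\otimes U-F+\beta E):\nb w.
\]
Subtract both identities from the energy inequality for $u$. Since $\int(u\otimes U):\nb U=0$, the result is \eqref{EI}.

Proposition \ref{amp} now applies with $\Phi=0$ and with $C\e$ in place of $\e$. By Lemma \ref{decay}, $|U|\le C\e\Theta r^{-1-\si}$ for $r\ge1$. Taking $\de_*=\de/5$ and $\e_0$ small, we obtain (ii) and the uniqueness in (i). Part (iii) follows, because weak solutions in $X_1$ are Leray solutions.

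If $\beta=0$, then $U=\cS H$ with $H=F-U\otimes U$ and $\ell(H)=0$. Whenever $U\in X_{1+s}$, we have $H\in X_{\min(a-1,\,2+2s)}$. Finitely many applications of the first part of Lemma \ref{decay} give \eqref{i1}. If $\tau\le a-4$, we use \eqref{i1} with exponent $(1+\tau)/2$ to get $\|H\|_{X_{3+\tau}}\le C\e$. The second part of Lemma \ref{decay} then gives \eqref{i2}.
\end{proof}

We turn to flows with flux. For small $\Phi$ there is a symmetric Jeffery--Hamel flow $J_\Phi=j(\theta)e_r/r$, where
\[
j''+4j+j^2=\text{const},\qquad j(0)=j(\pi)=0,\qquad \int_0^\pi j\,d\theta=\Phi.
\]
It is given by the implicit function theorem in the class of functions even about $\pi/2$ (see also \cite{GW}), and $J_\Phi=\Phi\vec K_2+O(\Phi^2/r)$. Any smooth boundary velocity supported in $(-1,1)$ with small flux $\int u_2\,dx_1=\Phi$ is the trace of a divergence-free field that equals $J_\Phi$ for $r\ge1$.

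\begin{theorem}[Nonnegative flux]\label{flux}
Let $\Phi\ge0$, and let $A\in C^2(\overline\Om)$ be divergence free with $A=J_\Phi$ for $r\ge1$. Suppose that $\e=\Phi+\|A\|_{C^2}+\|F\|_{X_{a-1}}$ is sufficiently small. There is a number $\beta(A,F)$, analytic in $F$ with nonvanishing derivative, with the following property. The Navier--Stokes equations with force $\nb\cdot F$ and boundary condition $u=A$ have a weak solution with $|u|\le\de_*\bka x^{-1}$ if and only if $\beta(A,F)=0$. This solution is unique, and $u=J_\Phi+O(\e r^{-1-\si})$.
\end{theorem}

\begin{proof}
Cutting off the pressure of $J_\Phi$ near the origin, we see that $A$ solves the equations with a force of size $O(\e)$ supported in $\{r\le1\}$. Write this force as $\nb\cdot F^A$ with $\|F^A\|_{X_{a-1}}\le C\e$. Since $\|A\|_{X_1}\le C\e$, the argument of Lemma \ref{fast} solves
\[
U'=\cS_0H',\qquad H'=F-F^A-A\otimes U'-U'\otimes A-U'\otimes U',
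\]
with $\|U'\|_{X_{1+\si}}\le C\e$. Put $\beta=\ell(H')$ and $U=A+U'$. The derivative of $\beta$ with respect to $F$ in the direction $E$ is $1+O(\e)$. The field $U$ solves the boundary value problem with force $\nb\cdot(F-\beta E)$, and it satisfies \eqref{U} with $C\e$ in place of $\e$. This proves existence when $\beta=0$.

Conversely, let $u$ be a weak solution with $|u|\le\de_*\bka x^{-1}$. Then $w=u-U\in V_{loc}\cap X_1$ solves the Stokes system with tensor \eqref{H}. By Lemma \ref{rep}(ii), $w\in V$ and \eqref{EI} holds. Since $|x||w|<\de/4$, Proposition \ref{amp} forces $\beta=0$ and $w=0$.
\end{proof}

\noindent\emph{Remark.} For $\Phi<0$, the main part of \eqref{ODE} has the three equilibria $b=0$ and $b=\pm\sqrt{-48\pi\Phi}$, and $b=0$ is attracting. This agrees with the three Jeffery--Hamel flows in \cite{GW} and with the solvability for inflow in \cite{NSV}.

\section{Asymptotics of flows with large forces}\label{sec4}

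In this section the force has arbitrary size.

\begin{theorem}[Rigidity and generic nonexistence]\label{large}
Let $a>3$. There is $\de_1>0$, depending only on $a$, with the following properties.
\begin{itemize}
\item[(i)] Let $F\in X_{a-1}$, and let $u$ be a weak solution of \eqref{NS} with
\begin{equation}\label{small}
\limsup_{|x|\to\infty}|x||u(x)|<\de_1.
\end{equation}
Then $u\in X_{1+\si}$ and $\int(u_1u_2-F_{21})\,dy=0$. Moreover, $u$ satisfies \eqref{i1} and \eqref{i2} with constants depending on $u$ and $F$.
\item[(ii)] The set of $F\in X_{a-1}$ for which \eqref{NS} has a weak solution satisfying \eqref{small} is meagre in $X_{a-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Replace $u$ and $F$ by $\lambda u(\lambda x)$ and $\lambda^2F(\lambda x)$ with $\lambda$ large. We may then assume that $|u|\le\de_1/r$ and $|F|\le\de_1r^{1-a}$ for $r\ge1/2$. Write $u=\nb^\perp\psi$, and let $\tilde u=u_\zeta$ for an outer cut-off at scale $1$. Then $\|\tilde u\|_{X_1}\le C\de_1$.

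Given $\phi\in C_c^\infty(\Om)$, put $\varphi=\nb^\perp\phi$ and test the equation of $u$ with $\nb^\perp(\zeta\phi)$. Integrate by parts once in the terms in which $\nb^2\psi$ is multiplied by a derivative of $\zeta$. This gives
\[
\int\nb\tilde u:\nb\varphi=\int(\tilde u\otimes\tilde u-\zeta F):\nb\varphi+\sum_{|\alpha|\le2}\int c_\alpha\,\pd^\alpha\phi,
\]
where $|c_\alpha|\le C\de_1$ and $c_\alpha$ is supported in $\{r\le1\}$. The identity $\int cg=\int\big(\int_{x_2}^\infty c\,dx_2\big)\pd_2g$ raises the order of the terms with $|\alpha|<2$ and preserves these two properties. Second derivatives of $\phi$ are, up to sign, entries of $\nb\varphi$. Hence $\tilde u$ is a weak solution of \eqref{NS} for a tensor $\tilde F$ with $\|\tilde F\|_{X_{a-1}}\le C\de_1$.

If $\de_1$ is small, Theorem \ref{main}(iii) gives $\tilde u\in V\cap X_{1+\si}$. Since $u=\tilde u$ for $r\ge1$, we have $u\in V$. By Lemma \ref{rep}(i), $u=\cS H$ with $H=F-u\otimes u$, and $u$ is continuous. Thus $u\in X_{1+\si}$ and $H\in X_{2+\si}$, and Lemma \ref{decay} forces $\ell(H)=0$. These conclusions are invariant under the rescaling. The bounds \eqref{i1} and \eqref{i2} follow as in Theorem \ref{main}.

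(ii) We follow the method of Smale \cite{Sm}. Let $\mathcal H=\{H\in X_{2+\si}:\ell(H)=0\}$ and
\[
\cN:\mathcal H\to X_{2+\si},\qquad \cN(H)=H+\cS H\otimes\cS H.
\]
By (i), the set in question is contained in $\Pi(\mathcal M)$, where
\[
\mathcal M=\{(H,F)\in\mathcal H\times X_{a-1}:\cN(H)=F\},\qquad \Pi(H,F)=F.
\]

By Lemma \ref{decay} and \eqref{G}, $\cS$ maps bounded subsets of $\mathcal H$ to equicontinuous families that are bounded in $X_{1+\si}$ and vanish on $\pd\Om$. Products of such fields are bounded in $X_{2+2\si}$. They therefore form precompact subsets of the closure $Y_0$ of $C_c^\infty(\Om)$ in $X_{2+\si}$. This has two consequences. First, $\Pi$ is proper on each $\mathcal M_N=\mathcal M\cap\{\|H\|_{X_{2+\si}}\le N\}$. Second, $D\cN(H)$ is the inclusion plus a compact operator with values in $Y_0$, so it is Fredholm of index $-1$.

Since $E\in Y_0$, the range of $D\cN(H)$ and $Y_0$ together span $X_{2+\si}$. The range is closed and has finite codimension, so the same is true with $C_c^\infty(\Om)\subset X_{a-1}$ in place of $Y_0$. By the implicit function theorem, $\mathcal M$ is a smooth Banach manifold. The derivative of $\Pi$ has kernel and cokernel of the same dimensions as $D\cN(H)$, so $\Pi$ is Fredholm of index $-1$.

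In suitable charts, $\Pi$ has the form $(\xi,\eta)\mapsto(\xi,g(\xi,\eta))$, with $\eta\in\R^k$ and $g$ a smooth map into $\R^{k+1}$. For each $\xi$ the image of $g(\xi,\cdot)$ is a null set. Hence every point of $\mathcal M$ has a closed neighborhood $O$ such that $\Pi(O)$ has empty interior. By properness, $\Pi(O\cap\mathcal M_N)$ is closed, and so nowhere dense.

Each fiber of $\Pi|_{\mathcal M_N}$ is compact. By properness again, $\Pi(\mathcal M_N)$ is closed and is locally contained in finitely many sets $\Pi(O\cap\mathcal M_N)$. It is therefore nowhere dense, and $\Pi(\mathcal M)=\bigcup_N\Pi(\mathcal M_N)$ is meagre.
\end{proof}

\section{Appendix: Wall jets}

Glauert \cite{Gl} found a self-similar wall jet for the boundary layer equations. Its profile is $W=4\gamma^2$, where $3\gamma'=1-\gamma^3$ and $\gamma(0)=0$. Direct computation gives
\begin{equation}\label{W}
W'''+\tfrac14WW''+\tfrac12W'^2=0,\qquad W(0)=W'(0)=0,\qquad W''(0)=\tfrac89.
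\end{equation}
Moreover, $W$ increases to $4$, and $W(\eta)-4$ and all its derivatives are $O(e^{-\eta})$.

\begin{theorem}
There is a force $f\in C^\infty(\overline\Om)$, rapidly decreasing with all its derivatives, for which \eqref{NS} with $F=0$ has a smooth Leray solution satisfying
\[
u(x)=\frac{\sgn x_1}{|x_1|^{1/2}}\;W'\Big(\frac{x_2}{|x_1|^{3/4}}\Big)\,(1,0)+O(|x|^{-2/3}).
\]
In particular, $0<\limsup_{|x|\to\infty}|x|^{1/2}|u(x)|<\infty$.
\end{theorem}

The proof combines matched asymptotic expansions to all orders with Borel summation.

\begin{proof}
In this proof we write $(x,y)$ for $(x_1,x_2)$. For $u=\nb^\perp\psi$, the curl of $-\Delta u+(u\cdot\nb)u$ is
\[
N(\psi)=\Delta^2\psi-\psi_y\Delta\psi_x+\psi_x\Delta\psi_y.
\]
We look for $\psi$, odd in $x$, such that $\psi=\psi_y=0$ on the wall and $N(\psi)$ is rapidly decreasing. For $x>0$ put $\eta=y/x^{3/4}$ and $t=\log x$. By a \emph{profile} we mean a polynomial in $t$ whose coefficients are Schwartz functions of $\eta\in[0,\infty)$.

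\medskip\noindent\emph{Step 1. Two linear problems.} Let $D\not\equiv0$ be an entire function. On polynomials in $t$, the operator $D(\mu+\pd_t)$ is a power of $\pd_t$ times an invertible operator. It is therefore surjective.

(a) Given $\mu\in\R$ and a polynomial $c$, choose a polynomial $q$ with $\sin(\frac\pi2(\mu+\pd_t))q=c$. Then
\[
P=r^\mu\big[\sin\big((\tfrac\pi2-\theta)(\mu+\pd_t)\big)q\big](\log r)
\]
is harmonic and odd in $x$, and $P(x,0)=x^\mu c(\log x)$ for $x>0$.

(b) Linearize the boundary layer operator $\psi_{yyy}-\psi_y\psi_{xy}+\psi_x\psi_{yy}$ at $x^{1/4}W(\eta)$. The linearization maps $x^\mu g(t,\eta)$ to $x^{\mu-9/4}L_{\mu+\pd_t}g$, where, with $'=\pd_\eta$,
\[
L_\mu g=g'''+\tfrac14Wg''+(\tfrac54-\mu)W'g'+\mu W''g.
\]
We claim that, given $\mu\in\R$, a profile $h$ and a polynomial $\alpha(t)$, there are a polynomial $c$ and a profile $\phi$ such that $g=c+\phi$ solves
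\begin{equation}\label{inner}
L_{\mu+\pd_t}g=h,\qquad g(t,0)=0,\qquad g'(t,0)=\alpha(t).
\end{equation}

On polynomials of bounded degree, \eqref{inner} is a linear ODE system in $\eta$, whose coefficients differ from those of $g'''+g''$ by $O(e^{-\eta})$. By Gronwall's inequality, $g$, $g'$ and $g''$ grow at most linearly, locally uniformly in $\mu\in\mathbb C$. Hence $g'''+g''$ decreases rapidly, and every solution is an affine function of $\eta$ plus a profile. It remains to make the slope at infinity vanish.

Let $g_\mu$ solve $L_\mu g=0$ with $g(0)=g'(0)=0$ and $g''(0)=1$. Then $D(\mu)=g_\mu'(\infty)$ is entire. Adding $g_{\mu+\pd_t}(\eta)q(t)$ to a solution of \eqref{inner} changes its slope by $D(\mu+\pd_t)q$. So it suffices to show that $D(0)\ne0$.

Both $g_0'$ and, by \eqref{W}, $W''$ solve $k''+\frac14Wk'+\frac54W'k=0$. Their Wronskian is
\[
W''g_0''-W'''g_0'=\tfrac89\exp\Big(-\tfrac14\int_0^\eta W\Big)\ge\tfrac89e^{-\eta}.
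\]
If $D(0)=0$, the left side would be $o(e^{-\eta})$. This proves the claim.

\medskip\noindent\emph{Step 2. The formal solution.} Let $\mu_k=(1-k)/4$ for $k\ge0$. We construct polynomials $c_k$ and profiles $\phi_k$, starting from $c_0=4$ and $\phi_0=W-4$. Let $P_k$ be given by (a) with $(\mu,c)=(\mu_k,c_k)$, and let $B_k=x^{\mu_k}\phi_k(t,\eta)$. Taylor expansion in $y/x=x^{-1/4}\eta$ gives
\[
P_k\sim\sum_{j\ge0}x^{\mu_{k+j}}\eta^jc_{kj}(t),\qquad c_{k0}=c_k,
\]
with polynomials $c_{kj}$. Since $P=\sum P_k$ is harmonic, for $B=\sum B_k$ we have
\[
N(P+B)=\Delta^2B-(P+B)_y\Delta B_x+(P+B)_x\Delta B_y\sim\sum_{k\ge0}x^{\mu_k-3}n_k(t,\eta).
\]
Every term contains a derivative of $B$, so each $n_k$ is a profile. By \eqref{W}, $n_0=0$. For $k\ge1$,
\[
n_k=\pd_\eta L_{\mu_k+\pd_t}(c_k+\phi_k)+h_k,
\]
where the profile $h_k$ is determined by the terms of index less than $k$. We choose $c_k+\phi_k$ by solving \eqref{inner} with $h=\int_\eta^\infty h_k$ and $\alpha=-c_{k-1,1}$. Then $n_k=0$, and on the wall
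\begin{equation}\label{wall}
P_k+B_k=0,\qquad \pd_y\sum_{k\le m}(P_k+B_k)=x^{\mu_m-1}c_{m1}(t).
\end{equation}

\medskip\noindent\emph{Step 3. Summation.} Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
\[
\psi_k=P_k+(\sgn x)\,\chi(y/|x|)\,B_k(|x|,y).
\]
Each derivative of $\psi_k$ is $O(r^{\mu_k+1/8})$ for large $r$. Where $|x|\le y\le2|x|$, the variable $\eta$ is comparable to $r^{1/4}$, so the cut-off produces only rapidly decreasing errors. By Step 2 and Taylor's theorem, $N(\sum_{k\le m}\psi_k)$ and its derivatives are $O(r^{\mu_m-3})$.

Choose $R_k\uparrow\infty$ so fast that the derivatives of order at most $k$ of $(1-\chi(r/R_k))\psi_k$ are bounded by $2^{-k}r^{\mu_k+1/4}$. Set
\[
\tilde\psi=\sum_k\big(1-\chi(r/R_k)\big)\psi_k.
\]
For each $m$, all derivatives of $\tilde\psi-\sum_{k\le m}\psi_k$ are $O(r^{\mu_m})$. Since $m$ is arbitrary, $N(\tilde\psi)$ is rapidly decreasing with all its derivatives. By \eqref{wall}, $\tilde\psi(x,0)=0$, and $s(x)=\tilde\psi_y(x,0)$ is a Schwartz function. Now define
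\[
\psi=\tilde\psi-s(x)\,y\,\chi(y),\qquad u=\nb^\perp\psi,\qquad f=\Big(\int_y^\infty N(\psi)\,dy,\ 0\Big).
\]
Then $f$ is rapidly decreasing with all its derivatives, and $\pd_xf_2-\pd_yf_1=N(\psi)$. Thus $u$ solves \eqref{NS}. The leading term of $u$ comes from $\pd_yB_0=x^{-1/2}W'(\eta)$, and all other terms are $O(r^{-3/4}\log^Cr)$.

Finally, $|\psi|\le C\bka r^{1/4}$ and $\int_{A_\rho}|\nb u|^2=O(\rho^{-3/4})$, so $u\in V$. Test the equation with the inner truncation $u_\zeta$. Since $u\cdot\nb\psi=0$, the convective term equals $\pm\int\psi\,\Delta\psi\;u\cdot\nb\zeta$, which is $O(\rho^{1/4-3/4})$ by \eqref{P}. Letting $\rho\to\infty$ gives the energy equality.
\end{proof}

\end{document}
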